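\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbf E\,}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\I}{\mathbb I}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\title{\bf Optimal Rate of Convergence of the Expected Spectral Distribution to the Marchenko--Pastur Law for Columns with Dependent Entries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $x_1,\dots,x_p$ be independent random vectors in $\R^n$ such that $\E x_kx_k^T=I$ and $\operatorname{Var}(x_k^TBx_k)\le K\Tr B^2$ for all symmetric $B$, where $K\ge1$. We prove that the Kolmogorov distance between the expected spectral distribution of $A+\sum_k\tau_kx_kx_k^T$ and the corresponding Marchenko--Pastur law is at most $CK/n$. Here $n$, $p$, the symmetric matrix $A$ and the real weights $\tau_k$ are arbitrary, and $C$ is an absolute constant. In particular, the $O(n^{-1})$ bound of G\"otze and Tikhomirov for sample covariance matrices holds without truncation, without independence inside the columns, and uniformly in the aspect ratio and the population covariance. The order $K/n$ is optimal. If independence of the columns is replaced by a martingale condition, the optimal order in $n$ becomes $n^{-1}\log n$.
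\end{abstract}

\section{Introduction}

This paper builds on the work of G\"otze and Tikhomirov \cite{GT14}. They considered $n\times p$ matrices $X=(X_{jk})$ with independent real entries of mean zero and variance one, where $n/p=y+O(n^{-1})$ and $y\in(0,1]$. They showed that the expected spectral distribution function of $p^{-1}XX^T$ is within $O(n^{-1})$ of the Marchenko--Pastur law if the fourth moments are bounded and $|X_{jk}|\le Dn^{1/4}$, or if the eighth moments are bounded. We show that this rate needs neither the truncation nor the independence of the entries of a column. It holds, with an absolute constant, in the general real model of Marchenko and Pastur \cite{MP}.

Write $\|B\|$ and $\|B\|_2$ for the operator and Hilbert--Schmidt norms, and put $q_a(B)=a^TBa-\Tr B$. Fix $K\ge1$. We call a random vector $a\in\R^n$ \emph{admissible} if
\begin{equation}\label{adm}
\E aa^T=I,\qquad \E|q_a(B)|^2\le K\|B\|_2^2
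\end{equation}
for all real symmetric matrices $B$. The inequality then holds for all complex $B$. Given a non-random real symmetric matrix $A$ and real numbers $\tau_1,\dots,\tau_p$, let
\begin{equation}\label{model}
W=A+\sum_{k=1}^p\tau_kx_kx_k^T,\qquad F_n(u)=\frac1n\E\#\{j:\lambda_j(W)\le u\}.
\end{equation}
For $z=u+iv\in\C_+$ the equation
\begin{equation}\label{MP}
s=\Tr\Big(A-z+\sum_{k=1}^p\frac{\tau_k}{1+\tau_ks}\Big)^{-1}
\end{equation}
has exactly one solution $s=s(z)$ in $\C_+$, and $s(z)/n$ is the Stieltjes transform of a probability distribution function $G$; see \cite{MP,SB}. For $A=0$ and $\tau_k=1/p$ this is the Marchenko--Pastur distribution function $G_y$ with $y=n/p$. Put $\Delta_n=\sup_u|F_n(u)-G(u)|$. Throughout, $C$ and the constants in $O(\cdot)$ are absolute.

Our main result reads as follows.

\begin{thm}\label{main}
If $x_1,\dots,x_p$ are independent and admissible, then for all $n$, $p$, $A$ and $\tau_1,\dots,\tau_p$,
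\[
\Delta_n\le \frac{CK}{n}.
\]
\end{thm}

\begin{cor}\label{cor1}
Let $W=p^{-1}XX^T$, where $X$ has independent columns, $\E X_{jk}=0$, $\E X_{jk}^2=1$ and $\E X_{jk}^4\le\mu_4$. Suppose that each column has one of the following properties:
\begin{itemize}
\item[(a)] any four of its entries are independent;
\item[(b)] each entry has conditional mean $0$ and variance $1$ given the preceding entries;
\item[(c)] it is isotropic and log-concave.
\end{itemize}
Then $\sup_u|F_n(u)-G_{n/p}(u)|\le C\mu_4/n$ for all $n$ and $p$.
\end{cor}

For $\Sigma\ge0$ let $G_{y,\Sigma}$ be the deformed Marchenko--Pastur law \cite{Si}, whose Stieltjes transform satisfies $m=n^{-1}\Tr((1-y-yzm)\Sigma-z)^{-1}$.

\begin{cor}\label{cor2}
Let $X$ have independent admissible columns. For every $\Sigma\ge0$, the expected spectral distribution function of $p^{-1}\Sigma^{1/2}XX^T\Sigma^{1/2}$ differs from $G_{n/p,\Sigma}$ by at most $CK/n$.
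\end{cor}

\begin{rem}\rm
If $|n/p-y|\le c_y/n$, then $\sup_u|G_{n/p}(u)-G_y(u)|\le C(y,c_y)/n$, as noted in \cite{GT14}. Hence case (a) contains the main theorem of \cite{GT14} and its eighth moment corollary.
\end{rem}

The next theorem shows that the bound is optimal and that independence of the columns cannot be relaxed to a martingale condition. Call $x_1,\dots,x_p$ \emph{conditionally admissible} if, for each $k$, the law of $x_k$ given $x_1,\dots,x_{k-1}$ is almost surely admissible.

\begin{thm}\label{sharp}
{\rm(i)} For $9\le K\le9n$ there are independent admissible vectors with $\Delta_n\ge K/(18n)$.

{\rm(ii)} For conditionally admissible vectors one always has $\Delta_n\le CKn^{-1}\log(2n)$. There are such vectors with $K=9$ and $\Delta_n\ge(\log n-1)/(2n)$.

Both examples have $p=n$, $A=0$ and $\tau_k=1/n$.
\end{thm}

The upper bounds rest on a local law which is valid in the whole upper half-plane.

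\begin{thm}\label{local}
Under the conditions of Theorem \ref{main}, for all $z=u+iv\in\C_+$,
\[
\|\Tr(W-z)^{-1}-s(z)\|_{L^2}\le CK/v .
\]
For conditionally admissible vectors the same holds with $K\log(2n)$ in place of $K$.
\end{thm}

For independent entries, rates of convergence go back to Bai \cite{Bai}, and the order $n^{-1/2}$ was obtained in \cite{GT09}, including the case $y=1$. Kafetzopoulos and Maltsev \cite{KM} proved a local law at the hard edge for square complex matrices, under the truncation used in \cite{GT14}. For Wigner matrices, the rate $n^{-1}$ was proved under $4+\eps$ moments in \cite{GT15}, and a local law with a logarithmic factor under four moments in \cite{GNT}.

For dependent entries, convergence under conditions on quadratic forms is due to Bai and Zhou \cite{BZ} and Pajor and Pastur \cite{PP}. Chouard \cite{Ch} bounded the Kolmogorov distance for concentrated columns. The closest results are the local laws of Fan, Ma, Paquette and Wang \cite{FMPW} and of Ma and Misiakiewicz \cite{MM}. These hold with high probability and include anisotropic estimates. They require bounds on all moments of the quadratic forms and regularity of the spectral domain, and they lose a factor $n^{\eps}$, so they do not give the rate $n^{-1}$.

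\section{Sketch of the Proof}

\noindent{\bf 1.} A smoothing inequality reduces the problem to the imaginary part of $\E\log\det(W-z)$ at one point, where $v\im s(z)$ is of order $K$. We add the columns one at a time and move $z$ along a characteristic of \eqref{MP}. This idea goes back to \cite{MP}; continuous versions were used for local laws in \cite{HL,SW}. After a rescaling the estimates look the same in the bulk, at the edges and near atoms.

\medskip\noindent{\bf 2.} By \eqref{adm}, each dyadic range of $\im z$ contributes $O(K)$, which gives $K\log n$ in total. By Theorem \ref{sharp}, the logarithm can only be removed by using that the law of a column does not depend on the preceding columns.

\medskip\noindent{\bf 3.} In Section \ref{crucial} we fix this law and follow its fourth cumulant tensor, contracted with two resolvents, along the characteristic. The drift of this quantity is a contraction of two such tensors. Its drift in turn involves three tensors, and is small by a deterministic trace inequality. The tails of the quadratic forms are treated in the same way.

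\medskip\noindent{\bf 4.} In Section \ref{seclocal} we solve \eqref{MP} anew after each column and obtain an approximate martingale. Stopping it gives the inequality $\Gamma\le CK+\Gamma/2$ for the best constant $\Gamma$ in Theorem \ref{local}.

\medskip\noindent{\bf 5.} The Appendix contains the inequalities for bilinear forms and resolvents that we use.

\section{Bounds for the Kolmogorov Distance via Logarithmic Potentials}

Logarithms and arguments take their principal values. For a distribution function $F$ let $m_F$ be its Stieltjes transform and $U_F(z)=\int\arg(\lambda-z)\,dF(\lambda)$. The following is a form of Pleijel's inequality \cite{Pl}.

\begin{lem}\label{smooth}
For any distribution functions $F,G$ and $z=u+iv\in\C_+$,
\[
|F(u)-G(u)|\le|U_F(z)-U_G(z)|+Cv|m_F(z)-m_G(z)|+Cv\im m_G(z).
\]
\end{lem}
\begin{proof}
For real $\alpha$ we have $|\pi\I\{\alpha\le0\}+\arg(\alpha-i)+\alpha/(1+\alpha^2)|\le C/(1+\alpha^2)$. Take $\alpha=(\lambda-u)/v$ and integrate to get $|\pi F(u)+U_F(z)+v\re m_F(z)|\le Cv\im m_F(z)$. Compare with the same inequality for $G$.
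\end{proof}

We may assume that all $\tau_k\ne0$. For $\omega\in\C_+$ and $0\le k\le p$ put
\[
t_j(\omega)=\frac1{\tau_j^{-1}+\omega},\qquad z_k(\omega)=z-\sum_{j>k}t_j(\omega),\qquad W_k=A+\sum_{j\le k}\tau_jx_jx_j^T .
\]
Write $s=s(z)$, $t_j=t_j(s)$, $z_k=z_k(s)$ and $v_k=\im z_k$. Let $s_k(\cdot)$ solve \eqref{MP} for the data $(A;\tau_1,\dots,\tau_k)$. By uniqueness,
\begin{equation}\label{char}
s_k(z_k)=s=\Tr(A-z_0)^{-1},\qquad 0\le k\le p .
\end{equation}

\begin{lem}\label{pot}
We have $nU_G(z)=\im L(z)$, where
\[
L(z)=\Tr\log(A-z_0)+\sum_{k=1}^p\big(\log(1+\tau_ks)-t_ks\big).
\]
\end{lem}
\begin{proof}
By \eqref{char}, $L'=-s(1-\sum t_k')-s\sum t_k'=-s$. Hence both sides have derivative $-\re s$ with respect to $v$. Both tend to $-n\pi/2$ as $v\to\infty$.
\end{proof}

Multiplying $A$, the $\tau_k$ and $z$ by $c>0$ divides $s$ and the resolvent by $c$. We can therefore arrange that $\im s=1$, and we then call $z$ \emph{normalised}. The new value of $v$ is the old value of $v\im s$. At a normalised point
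\[
|t_k|\le1,\qquad \im t_k=-|t_k|^2,\qquad v_k=v+\sum_{j>k}|t_j|^2,\qquad v_0\le n,
\]
the last inequality by \eqref{char}. Moreover, for $|\omega-s|\le1/2$,
\begin{equation}\label{pert}
\tfrac23|t_j|\le|t_j(\omega)|\le2|t_j|,\qquad |z_k(\omega)-z_k|\le2|\omega-s|v_k .
\end{equation}
If $v\ge1$, then $v_k\le v_{k-1}\le2v_k$. Comparison with integrals gives, for $\alpha>0$,
\begin{equation}\label{sums}
\sum_{j\le k}\frac{|t_j|^2}{v_j^{1+\alpha}}\le\frac{C_\alpha}{v_k^{\alpha}},\qquad
\sum_{j}\frac{|t_j|^2}{v_j^{1-\alpha}}\le C_\alpha v_0^\alpha,\qquad
\sum_j\frac{|t_j|^2}{v_j}\le2\log n .
\end{equation}

Finally, fix $n,p,K$. Let $\Gamma$ be the least number with $\Gamma\ge K$ such that
\begin{equation}\label{Gamma}
v\|\Tr(W-z)^{-1}-s(z)\|_{L^2}\le\Gamma
\end{equation}
for all $z\in\C_+$ and all models \eqref{model} in dimension $n$ with at most $p$ independent admissible vectors. Clearly $\Gamma\le\max(K,2n)$, and Theorem \ref{local} says that $\Gamma\le CK$. For conditionally admissible vectors we define $\Gamma$ in the same way, using that larger class.

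\section{The Proof of Theorem \ref{main}}\label{secmain}

We use Theorems \ref{local} and \ref{key}, which are proved below without reference to this section. Put $\chi(w)=|w|^3/(1+|w|)$. This is a convex function on $\C$, comparable to $\min(|w|^2,|w|^3)$, and
\begin{equation}\label{chi}
\chi(w+w')\le C\chi(w)+C\chi(w'),\qquad \chi(tw)\le|t|^2\chi(w)\quad(|t|\le1).
\end{equation}

Fix $u$. If $n\le4\Gamma$, then $n\Delta_n\le4\Gamma$. Otherwise, since $v\im s(u+iv)$ increases continuously to $n$, we can choose $v$ with $v\im s=4\Gamma$, provided $G$ is continuous at $u$. By right continuity it suffices to treat such $u$. We normalise, so that $v=4\Gamma$. Lemmas \ref{smooth} and \ref{pot} give
\begin{equation}\label{red}
n|F_n(u)-G(u)|\le C\Gamma+\big|\E\im\big(\Tr\log(W-z)-L(z)\big)\big| .
\end{equation}

\subsection{Expansion of the Logarithmic Determinant}
Let $S_k=(W_{k-1}-z_k)^{-1}$, $\zeta_k=q_{x_k}(S_k)$ and $\Lambda_k=\Tr S_k-s$. The determinant formula for a rank one perturbation gives
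\[
\Tr\log(W_k-z_k)-\Tr\log(W_{k-1}-z_k)=\log(1+\tau_ks)+\log\big(1+t_k(\zeta_k+\Lambda_k)\big).
\]
Indeed, the left side equals $\log(1+\tau_kx_k^TS_kx_k)$ by continuity in $\tau_k$, and the arguments of $1+\tau_kx_k^TS_kx_k$ and $1+\tau_ks$ differ by less than $\pi$. Since $z_{k-1}=z_k-t_k$, summation yields
\begin{equation}\label{tele}
\Tr\log(W-z)-L(z)=\sum_{k=1}^p\Big[\log\big(1+t_k(\zeta_k+\Lambda_k)\big)+t_ks-\Tr\log(I+t_kS_k)\Big].
\end{equation}
By \eqref{Gamma}, \eqref{char} and \eqref{R3}, we have $\|\Lambda_k\|_{L^2}\le3\Gamma/v_k$, and hence $\E\|S_k\|_2^2\le C/v_k$. Now use
\[
|\im(\log(1+w)-w+w^2/2)|\le C\chi(w),\qquad \|t_kS_k\|\le\tfrac14,\qquad \E\zeta_k=\E\zeta_k\Lambda_k=0 .
\]
The expected imaginary part of the $k$-th term of \eqref{tele} is then
\begin{equation}\label{term}
-\tfrac12\im\big(t_k^2\,\E\Tr S_k^2\big)+O\big(|t_k|^2(\mathcal E_k+\Gamma^2v_k^{-2})\big),\qquad
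\mathcal E_k=\E\chi(\zeta_k)+|\E\zeta_k^2-2\E\Tr S_k^2| .
\end{equation}

\subsection{Estimation of the Main Term}
Put $d_k=s_k'(z_k)$, so that $|d_k|\le1/v_k$. Cauchy's formula, \eqref{Gamma} and \eqref{R3} give $\E\Tr S_k^2=d_{k-1}+O(\Gamma v_k^{-2})$. Differentiating the equation for $s_k$, we find
\[
c_kd_k=d_0,\qquad\text{where}\quad c_k=1-d_0\sum_{j\le k}t_j^2 .
\]
Since $|d_0|\sum_j|t_j|^2<1$, every $c_k$ has positive real part. Also $c_k/c_{k-1}=1-t_k^2d_{k-1}$. Therefore
\[
\sum_k\im(t_k^2d_{k-1})=-\arg c_p+O\Big(\sum_k|t_k|^2v_k^{-2}\Big)=O(1).
\]
Together with \eqref{red}--\eqref{term} and \eqref{sums}, this shows that
\begin{equation}\label{final}
n|F_n(u)-G(u)|\le C\Gamma+C\sum_k|t_k|^2\mathcal E_k .
\end{equation}
So far only conditional admissibility has been used. For independent vectors we apply Theorem \ref{key} with index $k-1$, $z'=z_k$ and $a=x_k$. It gives $\mathcal E_k\le CK(v_0^{-1}+\Gamma^{1/4}v_k^{-5/4})$. By \eqref{sums} the sum in \eqref{final} is at most $CK$. Since $\Gamma\le CK$ by Theorem \ref{local}, Theorem \ref{main} follows. \qed

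\section{Proofs of the Corollaries and of Theorem \ref{sharp}}

\begin{proof}[Proof of Corollary \ref{cor1}]
For a column $a$ and a real symmetric $B$,
\[
q_a(B)=\sum_jB_{jj}(a_j^2-1)+2\sum_{l<j}B_{jl}a_ja_l .
\]
In cases (a) and (b) the variables $a_j^2-1$ are orthogonal, and the variables $a_ja_l$, $l<j$, are orthonormal. So \eqref{adm} holds with $K=4\mu_4$. For an isotropic log-concave vector, \eqref{adm} holds with $K=8$ by a theorem of Letwin \cite[Theorem 1.2]{Le}, which we use only here.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor2}]
Let $F$ be the distribution function in question, and first let $\Sigma>0$. By Sylvester's law of inertia, $nF(u)$ is the expected number of non-positive eigenvalues of $-u\Sigma^{-1}+p^{-1}XX^T$. Theorem \ref{main} gives $|F(u)-G^{(u)}(0)|\le CK/n$, where $G^{(u)}$ corresponds to $A=-u\Sigma^{-1}$.

Now replace $\Sigma$ by $\Sigma\otimes I_l$ and $X$ by an $nl\times pl$ standard Gaussian matrix, and call the resulting function $F^{(l)}$. This does not change $G^{(u)}$. Hence $\sup_u|F(u)-F^{(l)}(u)|\le CK/n$. The Kolmogorov distance is lower semicontinuous under weak convergence, so this bound extends to $\Sigma\ge0$. It remains to use that $F^{(l)}\to G_{n/p,\Sigma}$ weakly as $l\to\infty$; see \cite{Si}.
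\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
For conditionally admissible vectors, $\mathcal E_k\le CK\E\|S_k\|_2^2\le CK/v_k$. The upper bound in (ii) follows from \eqref{final}, \eqref{sums} and Theorem \ref{local}.

For the examples, let $g$ be a standard Gaussian vector and $P$ an orthogonal projection of rank $d$. Let $\alpha$ be independent of $g$, equal to $0$ with probability $\delta\le1/2$ and to $(1-\delta)^{-1/2}$ otherwise. Put $x=(I-P)g+\alpha Pg$. Given $\alpha$, the form $q_x(B)$ has variance at most $8\|B\|_2^2$ and mean $(\alpha^2-1)\Tr PB$. Thus $x$ satisfies \eqref{adm} with constant $8+d\delta/(1-\delta)$. Since $G_1(0)=0$, we have $n\Delta_n\ge\E r$, where $r=\dim\ker W$.

For (i) take independent copies of $x$ with $P=I$ and $\delta=K/(18n)$. On average $K/18$ columns vanish, so $\E r\ge K/18$.

For (ii), at step $k$ let $P$ be the projection onto $\ker W_{k-1}$, let $d_k$ be its rank, and take $\delta=1/(d_k+1)$. Then $K=9$. Almost surely the dimension of the kernel drops by one exactly at the steps with $\alpha\ne0$. Hence $r$ is the number of steps with $\alpha=0$, and $d_k\le n-k+1+r$. By Jensen's inequality,
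\[
\E r=\sum_{k=1}^n\E\frac1{d_k+1}\ge\sum_{j=1}^n\frac1{j+1+\E r}\ge\log\frac n{2+\E r}\ge\log n-1-\E r.\qedhere
\]
\end{proof}

\section{The Crucial Estimates}\label{crucial}

The next theorem improves the trivial bound $CK/v_k$ whenever $v_k$ is far from both $v_0$ and $\Gamma$. Its proof uses the definition of $\Gamma$, but no bound for it.

\begin{thm}\label{key}
Assume the conditions of Theorem \ref{main}, and let $z$ be normalised with $v\ge\Gamma/4$. Let $0\le k\le p$, $|z'-z_k|\le v_k/4$ and $R=(W_k-z')^{-1}$. If $a$ is admissible and independent of $W_k$, then
\[
\E\chi(q_a(R))+\big|\E q_a(R)^2-2\E\Tr R^2\big|\le\frac{CK}{v_k}\Big(\frac{v_k}{v_0}+\Big(\frac\Gamma{v_k}\Big)^{1/4}\Big).
\]
\end{thm}

\subsection{The Key Lemma}
For vectors $a,b$ write $B_{ab}=a^TBb$. For independent admissible $a,b$ and a non-random complex symmetric $B$, define
\begin{align*}
\Phi_a(B)&=\E q_a(B)^2-2\Tr B^2,&\Psi_a(B)&=\E\chi(q_a(B)),\\
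\Phi_{a,b}(B)&=\E(B_{ab})^4-3(\Tr B^2)^2,&\Psi_{a,b}(B)&=\E\chi\big((B_{ab})^2\big).
\end{align*}
These functions depend only on the laws of $a$ and $b$. We shall evaluate them at random matrices.

\begin{lem}\label{step}
Let $B$ be real symmetric, $\tau\in\R\setminus\{0\}$, $\im s=1$, $t=(\tau^{-1}+s)^{-1}$ and $v=\im z\ge100K$. Put $S=(B-z)^{-1}$ and $R=(B-z+t)^{-1}$. Assume that $\Lambda=\Tr S-s$ satisfies $|\Lambda|\le1/4$. For an admissible $x$ let
\[
R'=\big(B+\tau xx^T\,\I\{|tq_x(S)|\le\tfrac14\}-z\big)^{-1},\qquad \eps=|\Lambda|+\sqrt{K/v}.
\]
Then
\begin{gather}
|\E\Tr(R'-R)|\le C|t|^2\eps v^{-1},\qquad\E|\Tr(R'-R)|^2\le C|t|^2\eps^2v^{-2},\label{s0}\\
|\E\Phi_{a,b}(R')-\Phi_{a,b}(R)|\le CK|t|^2\eps v^{-3},\label{s1}\\
\E\Psi_{a,b}(R')-\Psi_{a,b}(R)\le CK|t|^2\eps v^{-3},\label{s2}\\
|\E\Phi_a(R')-\Phi_a(R)-t^2\Phi_{a,x}(R)|\le CK|t|^2\eps v^{-2},\label{s3}\\
\E\Psi_a(R')-\Psi_a(R)\le C|t|^2\Psi_{a,x}(R)+CK|t|^2\eps v^{-2}.\label{s4}
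\end{gather}
\end{lem}

\begin{proof}
We take $a,b,x$ independent. Note that $K/v\le\eps^2\le1$ and $S=(I+tS)R$. Both $R$ and $S$ have operator norm at most $1/v$ and Hilbert--Schmidt norm at most $Cv^{-1/2}$.

\emph{The increment.} Put $\zeta=q_x(S)$, so that $\|\zeta\|_{L^2}\le C\eps$. Let $\gamma=(1+t(\zeta+\Lambda))^{-1}$ if $|t\zeta|\le1/4$, and $\gamma=0$ otherwise. By \eqref{R2},
\begin{equation}\label{U}
U:=R'-R=tSR-\gamma tSxx^TS=-tS(xx^T-I)S-(\gamma-1)tSxx^TS-t^2S^2R .
\end{equation}
We have $|\gamma-1|\le C\min\{1,|t|(|\zeta|+|\Lambda|)\}$ and, by \eqref{R1}, $|Sx|^2\le(2+|\zeta|)/v$. Hence
\[
\|\gamma-1\|_{L^2}\le C|t|\eps,\qquad\big\|(\gamma-1)|Sx|^2\big\|_{L^2}\le C\eps/v .
\]
Taking the trace in \eqref{U} now gives \eqref{s0}. Put $U_0=-tR(xx^T-I)R$. The first term of the last expression in \eqref{U} is $(I+tS)U_0(I+tS)$. Thus, by \eqref{R2} and \eqref{A1},
\begin{equation}\label{U1}
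\|U\|_2\le\frac Cv,\qquad\E\|U_0\|_2^2+\E\|U\|_2^2\le\frac{C|t|^2}{v^2},\qquad\E\|U-U_0\|_2^2\le\frac{C|t|^2\eps^2}{v^2}.
\end{equation}
Applying \eqref{A0} with $f=\gamma-1$, and \eqref{adm} to the matrix $(Sa)(Sb)^T$, we also obtain
\begin{equation}\label{U2}
\|\E U\|_2\le C|t|^2\eps v^{-3/2},\qquad\E\big(|U_{ab}|^2\,\big|\,a,b\big)\le CK|t|^2|Ra|^2|Rb|^2 .
\end{equation}
The second bound holds for $b=a$ as well. Finally, Lemma \ref{bil} gives, for non-random $M$,
\begin{equation}\label{U3}
\E|R_{ab}M_{ab}|^2\le\frac{CK}v\|M\|_2^2,\qquad\E|R_{ab}|^4\le\frac{CK}{v^2},\qquad\E|M_{ab}|^4\le CK^2\|M\|_2^4 .
\end{equation}

\emph{Proof of \eqref{s1}.} Let $\eta=K|t|^2\eps v^{-3}$. By \eqref{U1}--\eqref{U3} and the Cauchy--Schwarz inequality,
\begin{equation}\label{small}
\E|R_{ab}|^3|(\E U)_{ab}|+\E|R_{ab}|^2|U_{ab}^2-(U_0)_{ab}^2|+\E|R_{ab}||U_{ab}|^3+\E|U_{ab}|^4\le C\eta .
\end{equation}
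The mean of $(U_0)_{ab}^2$ with respect to $x$ equals that of $t^2\big(R_{ax}^2R_{xb}^2-((R^2)_{ab})^2\big)$, and $\E|R_{ab}(R^2)_{ab}|^2\le CKv^{-4}$. Consequently
\begin{equation}\label{four}
\E(R'_{ab})^4-\E R_{ab}^4=6t^2\,\E R_{ab}^2R_{bx}^2R_{xa}^2+O(\eta).
\end{equation}
Let $\mathcal R=R\otimes R$ and $\iota=\sum_je_j\otimes e_j$. By \eqref{adm},
\[
\mathcal T_a:=\E(a\otimes a)(a\otimes a)^T=\iota\iota^T+Q_a,\qquad 0\le Q_a\le K .
\]
The last expectation in \eqref{four} equals $\Tr(\mathcal T_a\mathcal R\mathcal T_b\mathcal R\mathcal T_x\mathcal R)$. We expand it, using $\iota^T\mathcal R\iota=\Tr R^2$, $|\mathcal R\iota|^2\le Cv^{-3}$ and $\|\mathcal R\|\le v^{-2}$. The term without a factor $Q$ is $(\Tr R^2)^3$. The terms with one or two factors $Q$ are $O(Kv^{-4})$ and $O(K^2v^{-5})$, respectively. For the remaining term put $\mathcal M_{ab}=Q_a^{1/2}\mathcal RQ_b^{1/2}$. Then
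\[
\|\mathcal M_{ab}\|\le Kv^{-2},\qquad\|\mathcal M_{ab}\|_2^2\le\Tr(\mathcal T_a\mathcal R\mathcal T_b\mathcal R^*)=\E|R_{ab}|^4\le CKv^{-2},
\]
so that $|\Tr\mathcal M_{ab}\mathcal M_{bx}\mathcal M_{xa}|\le CK^2v^{-4}$. Thus \eqref{four} equals $6t^2(\Tr R^2)^3+O(\eta)$.

Next let $Y=\Tr R'^2-\Tr R^2=2\Tr RU+\Tr U^2$. Since $\Tr RU_0=-tq_x(R^3)$, \eqref{U1} gives $\E|Y|^2\le C\eta$. Since $\E\Tr U_0^2=t^2(\E(x^TR^2x)^2-\Tr R^4)$, \eqref{U1} and \eqref{U2} give
\[
\E Y=t^2(\Tr R^2)^2+O(|t|^2\eps v^{-2}).
\]
So the expected increment of $3(\Tr R^2)^2$ is also $6t^2(\Tr R^2)^3+O(\eta)$. This proves \eqref{s1}.

\emph{Proof of \eqref{s2}.} The function $\psi(w)=\chi(w^2)$ satisfies $|\nabla\psi(w)|\le C|w|^3$ and
\[
\psi(w+h)\le\psi(w)+\nabla\psi(w)\cdot h+C\min(|w|^2,|w|^4)|h|^2+C|h|^4 .
\]
Take $w=R_{ab}$ and $h=U_{ab}$. The linear term and the last term contribute $O(\eta)$ by \eqref{small}. For the quadratic term we use \eqref{U2} and write $|Ra|^2=\|R\|_2^2+f(a)$, where $f(a)=q_a(R^*R)$ has $L^2$ norm at most $C\eps/v$. By \eqref{A2}, this term contributes at most
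\[
CK|t|^2\Big(\|R\|_2^4\,\E|R_{ab}|^4+\E|R_{ab}|^2\big(|f(a)||Rb|^2+\|R\|_2^2|f(b)|\big)\Big)\le C\eta .
\]

\emph{Proof of \eqref{s3}.} The function $\Phi_a$ is a quadratic form, and its bilinear form has norm at most $K+2$ with respect to $\|\cdot\|_2$. By \eqref{U1} and \eqref{U2}, up to an error $O(K|t|^2\eps v^{-2})$ its expected increment is
\[
\E\Phi_a(U_0)=t^2\big(\E\Phi_a(Rxx^TR)-\Phi_a(R^2)\big)=t^2\big(\E R_{ax}^4-3\E(x^TR^2x)^2-\Phi_a(R^2)\big).
\]
This equals $t^2\Phi_{a,x}(R)+O(K|t|^2v^{-3})$.

\emph{Proof of \eqref{s4}.} We have $|\nabla\chi(w)|\le C|w|$ and
\[
\chi(w+h)\le\chi(w)+\nabla\chi(w)\cdot h+C\min(1,|w|)|h|^2+C\chi(h).
\]
Take $w=q_a(R)$ and $h=q_a(U)=U_{aa}-\Tr U$. The linear term contributes at most $CK\|R\|_2\|\E U\|_2\le CK|t|^2\eps v^{-2}$. By \eqref{U2}, \eqref{s0} and \eqref{R1},
\[
\E(|h|^2\mid a)\le CK|t|^2v^{-2}(1+|w|^2).
\]
Since $\E\min(1,|w|)(1+|w|^2)\le C\eps$, the quadratic term obeys the same bound as the linear one. Finally, $\chi(h)\le C\chi(q_a(U_0))+C|q_a(U-U_0)|^2$ and
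\[
q_a(U_0)=-t\big(R_{ax}^2-q_a(R^2)-q_x(R^2)-\Tr R^2\big).
\]
As $\chi(\Tr R^2)\le Cv^{-3}$, \eqref{chi} and \eqref{U1} give $\E\chi(h)\le C|t|^2(\Psi_{a,x}(R)+K\eps^2v^{-2})$.
\end{proof}

\subsection{Proof of Theorem \ref{key}}
By \eqref{char} and \eqref{R3}, $|s_k(z')-s|\le1/2$. Consider the model $W_k$ at the point $z'$ and normalise it. By \eqref{pert}, its parameters $v$ and $v_0$ are comparable to the old $v_k$ and $v_0$. So it suffices to treat the case $k=p$, $z'=z$ and $v\ge\Gamma/16$. If $v\le100\Gamma$, the claim follows from $\E\|R\|_2^2\le(1+\Gamma/v)/v$. Assume from now on that $v\ge100\Gamma$.

We omit the columns that could produce a small denominator. Put $\widehat W_0=A$ and
\[
\widehat S_k=(\widehat W_{k-1}-z_k)^{-1},\qquad\widehat W_k=\widehat W_{k-1}+\tau_kx_kx_k^T\,\I\{|t_kq_{x_k}(\widehat S_k)|\le\tfrac14\}.
\]
Let $T$ be the first $k$ with $|\Tr(\widehat W_k-z_k)^{-1}-s|>1/8$, or $T=p$ if there is none. Let $r$ be the number of columns omitted up to time $T$, and put
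\[
R_k=(\widehat W_{k\wedge T}-z_{k\wedge T})^{-1},\qquad\delta_k=\Big(\frac{\Gamma+\E r}{v_k}\Big)^{1/2}.
\]
On $\{k\le T\}$ the number $\widehat\Lambda_k=\Tr\widehat S_k-s$ has modulus at most $1/4$, by \eqref{R3}. Hence Lemma \ref{step} applies, conditionally on $x_1,\dots,x_{k-1}$, with $R=R_{k-1}$ and $R'=R_k$. Also $\|R_k\|\le1/v_k$ and $\|R_k\|_2^2\le C/v_k$ always.

By \eqref{Gamma}, \eqref{R2} and \eqref{R3}, $\E|\widehat\Lambda_k|\I\{k\le T\}\le C\delta_k^2$. Since $|\widehat\Lambda_k|\le|\widehat\Lambda_k|^{1/2}$ on this event, the parameter $\eps_k$ of the lemma satisfies $\E\eps_k\I\{k\le T\}\le C\delta_k$.

Split $\Tr R_k-s$ into its predictable and martingale parts. From \eqref{s0} and \eqref{sums} we get
\begin{equation}\label{stop}
\Pr\{T<k\}\le8\,\E|\Tr R_k-s|\le C\delta_k .
\end{equation}
At $R_0$ the functions $\Phi_{a,b},\Psi_{a,b}$ are $O(Kv_0^{-2})$, and $\Phi_a,\Psi_a$ are $O(Kv_0^{-1})$. Summing \eqref{s1} and \eqref{s2}, we find that for every fixed pair of admissible laws
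\begin{equation}\label{lev2}
|\E\Phi_{a,b}(R_k)|+\E\Psi_{a,b}(R_k)\le CK(v_0^{-2}+\delta_kv_k^{-2}).
\end{equation}
Since $|\Phi_{a,b}(R_{k-1})|\le CKv_k^{-2}$, \eqref{stop} shows that $|\E\Phi_{a,b}(R_{k-1})\I\{k\le T\}|$ obeys the same bound.

By independence, the conditional law of $x_k$ is non-random, so we may use it as the law of $b$ in these bounds. Summing \eqref{s3} and \eqref{s4} then gives, for every admissible law,
\begin{equation}\label{lev1}
|\E\Phi_a(R_k)|+\E\Psi_a(R_k)\le CK(v_0^{-1}+\delta_kv_k^{-1}).
\end{equation}

We can now bound $r$. On $\{k\le T\}$ we have $\|\widehat S_k-R_{k-1}\|_2^2\le Cv_k^{-3}$. Markov's inequality, \eqref{chi} and \eqref{lev1} yield
\[
\E r\le C\sum_k|t_k|^2\big(\E\Psi_{x_k}(R_{k-1})+Kv_k^{-3}\big)\le CK(1+\delta_p)\le CK+C\sqrt{K\E r}.
\]
Therefore $\E r\le CK$ and $\delta_p\le C(\Gamma/v)^{1/2}$.

It remains to return to $W$. Let $Z=(W-z)^{-1}-R_p$. On $\{T=p\}$ this matrix has rank at most $r$ and norm at most $2/v$. On $\{T<p\}$ we use \eqref{R1}. This gives
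\[
\E\|Z\|_2^2\le\frac{4\E r}{v^2}+\frac Cv\Big(\Pr\{T<p\}+\frac\Gamma v\Big)\le\frac Cv\Big(\frac\Gamma v\Big)^{1/2}.
\]
Replacing $R_p$ by $R_p+Z$ changes $\Phi_a$ and $\Psi_a$ by at most $CK(\|R_p\|_2+\|Z\|_2)\|Z\|_2$. The mean of this is at most $CKv^{-1}(\Gamma/v)^{1/4}$. With \eqref{lev1} the theorem follows. \qed

\section{Proof of Theorem \ref{local}}\label{seclocal}

Let $z$ be normalised. When the vectors are independent, we number them so that for all $k$ and all $g\in\C$
\begin{equation}\label{order}
(\im t_kg)^2\sum_{j\ge k}|t_j|^2\le2|t_k|^2\sum_{j\ge k}(\im t_jg)^2 .
\end{equation}
To see that this is possible, regard the numbers $t_j$ not yet chosen as vectors in $\R^2$. Let $J=\sum t_jt_j^T$, with pseudo-inverse $J^+$. Since $\sum t_j^TJ^+t_j\le2$, some index $k$ has $t_k^TJ^+t_k\le2|t_k|^2/\sum|t_j|^2$. We choose it next, and \eqref{order} follows from the Cauchy--Schwarz inequality.

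\subsection{Estimation of One Step}

\begin{lem}\label{one}
There is an absolute constant $C_0\ge100$ with the following property. Let $z$ be normalised with $v\ge C_0K$, and let $x_1$ be admissible. Let $\sigma$ solve \eqref{MP} at $z$ for the data $(W_1;\tau_2,\dots,\tau_p)$. Put
\[
h=K|t_1|^2/v_1,\qquad P=\Pr\{|t_1q_{x_1}((A-z_1)^{-1})|>1/4\}.
\]
Then, with $\beta^2=h$,
\begin{equation}\label{onestep}
v\|\sigma-s\|_{L^2}\le C\beta,\qquad v|\E\sigma-s|\le C\sqrt h\,\beta .
\end{equation}
If \eqref{order} holds for $k=1$, with any absolute constant in place of $2$, then \eqref{onestep} also holds with $\beta^2=hv/v_1+P$.
\end{lem}

\begin{proof}
Write $t=t_1$, $x=x_1$ and $N=v_1$. By Chebyshev's inequality $P\le Ch$, so $\beta^2\le Ch$ in both cases. Put
\[
\phi(\omega)=\Tr(A-z_0(\omega))^{-1},\qquad e(\omega)=\Tr(W_1-z_1(\omega))^{-1}-\phi(\omega),\qquad D=1-\phi'(s).
\]
Then $\phi$ maps $\C_+$ to itself, $\phi(s)=s$, and $\sigma$ is the only root of $\omega-\phi(\omega)=e(\omega)$ in $\C_+$. Let $g_i$ be the eigenvalues of $(A-z_0)^{-1}$. Since $\sum|g_i|^2=1/v_0$ and $\phi'(s)=\sum_{i,j}(t_jg_i)^2$,
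\begin{equation}\label{D}
\re D=\frac v{v_0}+2\sum_{i,j}(\im t_jg_i)^2\ge\frac v{2N}.
\end{equation}

\emph{Linearisation.} Let $|\omega-s|\le1/8$. In this paragraph $t$, $R=(A-z_0)^{-1}$ and $S=(A-z_1)^{-1}$ are evaluated at $\omega$. By \eqref{pert}, $R$ and $S$ have norm $O(1/N)$ and Hilbert--Schmidt norm $O(N^{-1/2})$. Put
\[
\xi=x^TSx-\omega=q_x(S)+t\Tr SR+\phi(\omega)-\omega,\qquad\Pi=\frac{t\,x^TS^2x}{1+t\xi}.
\]
By \eqref{R2}, $|\Pi|\le C/N$ and
\begin{equation}\label{e}
e(\omega)=t\Tr SR-\Pi=-tq_x(S^2)-t^2\Tr S^2R+t\xi\Pi .
\end{equation}
Lemma \ref{nev} gives $|\phi(\omega)-\omega|\le C|D|$. Using \eqref{D}, we conclude that
\[
|e(\omega)|\le\frac CN\le\frac{C|D|}v,\qquad\|e(\omega)\|_{L^2}\le\frac{C|t|}N\Big(\sqrt{\frac KN}+|D|\Big)\le C\sqrt h\,|D| .
\]
By Cauchy's formula the same bounds hold for $e'$ and $e''$ on $|\omega-s|\le1/16$. If $C_0$ is large, Lemma \ref{nev} and Rouch\'e's theorem show that $|\sigma-s|\le C/v$, and then that
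\[
D(\sigma-s)=e(s)+e'(s)(\sigma-s)+O(|D||\sigma-s|^2).
\]
It follows that $|\sigma-s|\le2|e(s)|/|D|$ and
\[
|\E\sigma-s|\le|\E e(s)|/|D|+C\sqrt h\,\|\sigma-s\|_{L^2}+C\|\sigma-s\|_{L^2}^2 .
\]
It therefore suffices to prove
\begin{equation}\label{goal}
v\|e(s)\|_{L^2}\le C\beta|D|,\qquad v|\E e(s)|\le C\sqrt h\,\beta|D| .
\end{equation}

\emph{Cancellation at $\omega=s$.} Now take $\omega=s$. Put $\Lambda=\Tr S-s=t\Tr SR$ and $M=S(\Lambda-S)$. From \eqref{e} and $\xi=q_x(S)+\Lambda$ we obtain the identity
\begin{equation}\label{id}
(1+t\xi)\,e(s)=tq_x(M)+t^2\Tr RM .
\end{equation}
The points $t$ and $v_0\bar g_i$ have the form $(\alpha+i)^{-1}$ with $\alpha$ real. Hence $|t-v_0\bar g_i|\le1$ and $|\im tg_i|=|tg_i|\,|t-v_0\bar g_i|$. Define
\[
\delta^2=v_0\sum_i|g_i|^2|t-v_0\bar g_i|^2=\frac{v_0}{|t|^2}\sum_i(\im tg_i)^2\le1 .
\]
Then
\[
\Big\|R\Big(R-\frac{\bar t}{v_0}\Big)\Big\|_2=\frac\delta{v_0^{3/2}},\qquad
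\Big|t\Tr R^2-\frac{\bar t}{v_0}\Big|=2\Big|\sum_ig_i\im tg_i\Big|\le\frac{2\delta}{v_0}.
\]
Since $\|S-R\|_2\le CN^{-3/2}$, we get $\|M\|_2\le CdN^{-3/2}$ with $d=\delta+1/N$.

If $|tq_x(S)|\le1/4$, then $|1+t\xi|\ge1/2$ and we use \eqref{id}. Otherwise we use $|e(s)|\le C/N$. This gives the first of the bounds
\begin{equation}\label{ebound}
N\|e(s)\|_{L^2}\le C(hd^2+P)^{1/2},\qquad N|\E e(s)|\le C\sqrt h\,(hd^2+P)^{1/2}.
\end{equation}
The second follows from $\E e(s)=t^2\Tr RM-\E t\xi e(s)$ and $\|t\xi\|_{L^2}\le C\sqrt h$.

Since $v/(N|D|)\le2$ and $d\le2$, \eqref{ebound} implies \eqref{goal} with $\beta^2=h$. Now assume \eqref{order}. If $v_0\ge2v$, then \eqref{D} gives $\delta^2\le C|D|$. If $v_0<2v$, the same holds because $|D|\ge1/2$. Hence $d^2\le C|D|$ and $(v/(N|D|))^2d^2\le Cv/N$. So \eqref{ebound} implies \eqref{goal} with $\beta^2=hv/N+P$.
\end{proof}

\subsection{Estimation of $\Gamma$}
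Consider independent vectors first. We may assume that $\Gamma\ge8C_0K$, so that $\Gamma\le2n$. Take any model in the definition of $\Gamma$, and denote its number of vectors again by $p$.

\emph{Points with $v\im s\ge\Gamma/4$.} Normalise $z$ and order the vectors as in \eqref{order}. Let $\sigma_k$ solve \eqref{MP} at $z$ for the data $(W_k;\tau_{k+1},\dots,\tau_p)$. Thus $\sigma_0=s$ and $\sigma_p=\Tr(W-z)^{-1}$. Let $T$ be the first $k$ with $|\sigma_k-s|>1/32$, or $T=p$ if there is none.

On $\{k\le T\}$ we condition on $x_1,\dots,x_{k-1}$, normalise the data $(W_{k-1};\tau_k,\dots,\tau_p)$, and apply Lemma \ref{one}. By \eqref{pert}, passing from $s$ to $\omega=\sigma_{k-1}$ changes $v$, $v_k$ and the $|t_j|$ only by bounded factors. Condition \eqref{order} persists with another absolute constant. Indeed,
\[
\im(t_j(\omega)g)=|t_j(\omega)/t_j|^2\im(t_jg')\quad\text{for all }j,
\]
where $g'$ is determined by $\im g'=\im g$ and $\im(\bar sg')=\im(\bar\omega g)$.

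Let $P_k$ and $\beta_k$ be the resulting values of $P$ and $\beta$ in the second part of the lemma, set to zero on $\{k>T\}$. Put $h_k=K|t_k|^2/v_k$. By \eqref{pert}, the point $z_k(\sigma_{k-1})$ lies within $v_{k-1}/8$ of $z_{k-1}$. So Markov's inequality and \eqref{chi} give
\[
P_k\le C|t_k|^2\sup_{|z'-z_{k-1}|\le v_{k-1}/8}\Psi_{x_k}\big((W_{k-1}-z')^{-1}\big).
\]
As $\chi$ is convex, the function under the supremum is subharmonic in $z'$. The supremum is therefore at most four times its average over the disc of radius $v_{k-1}/4$. Theorem \ref{key} and $\Gamma\le4v$ now yield
\[
\E\beta_k^2\le Ch_k\theta_k,\qquad\theta_k=\frac{v_k}{v_0}+\Big(\frac v{v_k}\Big)^{1/4}.
\]
Split $\sigma_T-s$ into its predictable and martingale parts. By \eqref{onestep} and \eqref{sums},
\begin{equation}\label{sigT}
v\|\sigma_T-s\|_{L^2}\le C\sum_kh_k\theta_k^{1/2}+C\Big(\sum_kh_k\theta_k\Big)^{1/2}\le CK .
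\end{equation}
In particular $\Pr\{T<p\}^{1/2}\le CK/v$.

Given $T=k$ and $x_1,\dots,x_k$, the matrix $W$ is again one of the models in the definition of $\Gamma$, with $W_k$ in place of $A$ and $\sigma_k$ in place of $s$. Hence
\[
v\|\sigma_p-\sigma_T\|_{L^2}\le\Gamma\Pr\{T<p\}^{1/2}\le CK\Gamma/v\le CK .
\]
Writing $\Lambda(z)=\Tr(W-z)^{-1}-s(z)$, we have shown that
\begin{equation}\label{large}
v\|\Lambda(z)\|_{L^2}\le CK\qquad\text{whenever }v\im s(z)\ge\Gamma/4 .
\end{equation}

\emph{The remaining points.} If $v\im s(z)<\Gamma/4$, choose $z'=u+iv'$ with $v'>v$ and $v'\im s(z')=\Gamma/4$. This is possible because $\Gamma/4<n$. Applying \eqref{R4} to the trace of the resolvent and to $s$, we get
\[
v|\Lambda(z)|\le2v'|\Lambda(z')|+2v'\im s(z').
\]
By \eqref{large}, $v\|\Lambda(z)\|_{L^2}\le CK+\Gamma/2$.

Taking the supremum over all models and points gives $\Gamma\le CK+\Gamma/2$. Since $\Gamma$ is finite, $\Gamma\le CK$.

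For conditionally admissible vectors we keep the given order and use Lemma \ref{one} with $\beta^2=h$. Then \eqref{sigT} holds with $\theta_k=1$ and, by \eqref{sums}, with the bound $CK\log(2n)$. This class is also preserved by conditioning on $x_1,\dots,x_k$. So the rest of the argument gives $\Gamma\le CK\log(2n)$. \qed

\section{Appendix}

\subsection{Inequalities for Bilinear Forms}
Put $\|B\|_K=\|B\|_2+\sqrt K\|B\|$. If $a$ is admissible and $f=f(a)\in L^2$, then $|\E fq_a(B)|\le\sqrt K\|f\|_{L^2}\|B\|_2$. By duality,
\begin{equation}\label{A0}
\|\E(faa^T)-(\E f)I\|_2\le\sqrt K\|f\|_{L^2}.
\end{equation}

\begin{lem}\label{bil}
Let $a,b$ be independent and admissible, let $B,M$ be complex matrices, and let $f,g\ge0$. Then
\begin{gather}
\E|Ba|^4\le\|B\|_2^2\|B\|_K^2,\qquad\E|B_{ab}|^4\le2K\|B\|_2^2\|B\|_K^2,\label{A1}\\
\E f(a)g(b)|B_{ab}|^2\le\|B\|_K^2\|f(a)\|_{L^2}\|g(b)\|_{L^2},\label{A2}\\
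\E|B_{ab}M_{ab}|^2\le CK\|B\|_K^2\|M\|_2^2 .\label{A3}
\end{gather}
\end{lem}
\begin{proof}
The first bound in \eqref{A1} is \eqref{adm} for $B^*B$. For a fixed vector $w$, \eqref{adm} gives $\E|w^Tb|^4\le2K|w|^4$, which implies the second.

The left side of \eqref{A2} equals $\Tr(\Sigma_fB\Sigma_gB^*)$, where $\Sigma_f=\E f(a)aa^T$ and $\Sigma_g=\E g(b)bb^T$. By \eqref{A0}, $\|\Sigma_fB\|_2\le\|f(a)\|_{L^2}\|B\|_K$, and similarly for $\Sigma_gB^*$.

For \eqref{A3} let $\|M\|_2=1$. Split the singular value decomposition as $M=M'+M''$, where $M'=\sum\lambda_iu_iw_i^*$ contains the singular values larger than $K^{-1/2}$. Then $\|M''\|_K\le2$, so the bound for $M''$ follows from \eqref{A1} and the Cauchy--Schwarz inequality. Next, $\sum\lambda_i\le\sqrt K$ and
\[
|M'_{ab}|^2\le\Big(\sum\lambda_i|a^Tu_i|^2\Big)\Big(\sum\lambda_i|w_i^*b|^2\Big).
\]
By \eqref{adm} each factor has $L^2$ norm at most $2\sqrt K$. Now apply \eqref{A2}.
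\end{proof}

\subsection{Auxiliary Inequalities for Resolvents and Stieltjes Transforms}
Let $B$ be real symmetric, $R=(B-z)^{-1}$, $v=\im z>0$ and $a\in\R^n$. Since $R^*R=(R-R^*)/(2iv)$,
\begin{equation}\label{R1}
\|R\|\le v^{-1},\qquad\|R\|_2^2=v^{-1}\im\Tr R,\qquad|Ra|^2=v^{-1}\im a^TRa .
\end{equation}
For real $\tau\ne0$ the Sherman--Morrison formula and \eqref{R1} give
\begin{equation}\label{R2}
(B+\tau aa^T-z)^{-1}-R=-\frac{Raa^TR}{\tau^{-1}+a^TRa},\qquad\frac{|Ra|^2}{|\tau^{-1}+a^TRa|}\le\frac1v .
\end{equation}
Thus this difference has trace norm at most $1/v$.

Let $f$ be the Stieltjes transform of a finite positive measure. If $|z'-z|\le v/2$, then $|\lambda-z'|\ge|\lambda-z|/2$ for real $\lambda$. Hence
\begin{equation}\label{R3}
\begin{gathered}
|f'(z)|\le\frac{\im f(z)}v,\qquad|f(z')-f(z)|\le\frac{2|z'-z|}v\im f(z),\\
|f'(z')-f'(z)|\le\frac{C|z'-z|}{v^2}\im f(z).
\end{gathered}
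\end{equation}
For $v'\ge v$ we have $v/|\lambda-iv|\le v'/|\lambda-iv'|$, and therefore
\begin{equation}\label{R4}
v|f(u+iv)-f(u+iv')|\le v'\im f(u+iv').
\end{equation}

\begin{lem}\label{nev}
Let $\phi:\C_+\to\C_+$ be analytic, $\phi(s)=s$, $\im s=1$ and $D=1-\phi'(s)$. Then
\[
|\omega-\phi(\omega)-D(\omega-s)|\le3|D||\omega-s|^2\qquad\text{for }|\omega-s|\le1/2 .
\]
\end{lem}
\begin{proof}
Write the Nevanlinna representation $\phi(\omega)=\alpha_0+\alpha_1\omega+\int\big(\frac1{\lambda-\omega}-\frac\lambda{1+\lambda^2}\big)d\nu(\lambda)$. Since $\im\phi(s)=1$, we have $\alpha_1+\int|\lambda-s|^{-2}d\nu=1$. It follows that
\[
D=-2i\int\frac{d\nu}{(\lambda-s)^2(\lambda-\bar s)},\qquad\re D=2\int\frac{d\nu}{|\lambda-s|^4}.
\]
The expression to be estimated equals $-(\omega-s)^2\int(\lambda-s)^{-2}(\lambda-\omega)^{-1}d\nu$. It remains to note that $|(\lambda-\omega)^{-1}-(\lambda-\bar s)^{-1}|\le5|\lambda-s|^{-2}$.
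\end{proof}

\begin{thebibliography}{99}
\bibitem{Bai} Bai, Z. D. \emph{Convergence rate of expected spectral distributions of large random matrices. II. Sample covariance matrices.} Ann. Probab. 21 (1993), 649--672.
\bibitem{BZ} Bai, Z. D.; Zhou, W. \emph{Large sample covariance matrices without independence structures in columns.} Statist. Sinica 18 (2008), 425--442.
\bibitem{Ch} Chouard, C. \emph{Quantitative deterministic equivalent of sample covariance matrices with a general dependence structure.} arXiv:2211.13044.
\bibitem{FMPW} Fan, Z.; Ma, R.; Paquette, E.; Wang, Z. \emph{Anisotropic local law for non-separable sample covariance matrices.} arXiv:2602.17960.
\bibitem{GNT} G\"otze, F.; Naumov, A.; Tikhomirov, A. \emph{Local semicircle law under fourth moment condition.} arXiv:1904.08723.
\bibitem{GT09} G\"otze, F.; Tikhomirov, A. \emph{The rate of convergence of spectra of sample covariance matrices.} arXiv:0712.3725.
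\bibitem{GT14} G\"otze, F.; Tikhomirov, A. \emph{Rate of convergence of the expected spectral distribution function to the Marchenko--Pastur law.} arXiv:1412.6284.
\bibitem{GT15} G\"otze, F.; Tikhomirov, A. \emph{Optimal bounds for convergence of expected spectral distributions to the semi-circular law for the $4+\epsilon$ moment ensemble.} arXiv:1511.03692.
\bibitem{HL} Huang, J.; Landon, B. \emph{Rigidity and a mesoscopic central limit theorem for Dyson Brownian motion for general $\beta$ and potentials.} Probab. Theory Related Fields 175 (2019), 209--253.
\bibitem{KM} Kafetzopoulos, A.; Maltsev, A. \emph{Local Marchenko--Pastur law at the hard edge of the sample covariance ensemble.} arXiv:2206.01971.
\bibitem{Le} Letwin, B. \emph{The KLS constant is $O(\log^{1/4}n)$.} Preprint, arXiv:2607.24164.
\bibitem{MM} Ma, R.; Misiakiewicz, T. \emph{The anisotropic local law for sample covariance matrices under quadratic-form concentration.} arXiv:2609.09440.
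\bibitem{MP} Marchenko, V. A.; Pastur, L. A. \emph{Distribution of eigenvalues for some sets of random matrices.} Mat. Sb. 72 (1967), 507--536.
\bibitem{PP} Pajor, A.; Pastur, L. \emph{On the limiting empirical measure of eigenvalues of the sum of rank one matrices with log-concave distribution.} Studia Math. 195 (2009), 11--29.
\bibitem{Pl} Pleijel, \AA. \emph{On a theorem by P. Malliavin.} Israel J. Math. 1 (1963), 166--168.
\bibitem{Si} Silverstein, J. W. \emph{Strong convergence of the empirical distribution of eigenvalues of large dimensional random matrices.} J. Multivariate Anal. 55 (1995), 331--339.
\bibitem{SB} Silverstein, J. W.; Bai, Z. D. \emph{On the empirical distribution of eigenvalues of a class of large dimensional random matrices.} J. Multivariate Anal. 54 (1995), 175--192.
\bibitem{SW} von Soosten, P.; Warzel, S. \emph{Random characteristics for Wigner matrices.} Electron. Commun. Probab. 24 (2019).
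\end{thebibliography}
\end{document}
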